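\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\cll}{{\scriptstyle\bf L}}
\newcommand{\clh}{{\scriptstyle\bf H}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\db}[1]{\llbracket #1 \rrbracket}
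\newcommand{\ot}{\mathbin{\hat{\otimes}}}

\begin{document}

\title{On Profinite Groups of Finite Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a non-zero commutative profinite ring, and let $\widehat{\clh_R}\fF$ be the class of profinite groups built from finite groups by finite length signed permutation resolutions. We show that every countably based $G \in \widehat{\clh_R}\fF$ has $H_R^n(G,R\db{G}) \neq 0$ for some $n$. For this class, this removes the hypothesis of type $\FP_\infty$ from a theorem of Corob Cook. There is a version for arbitrary modules which, stated in terms of finite coefficients, needs no countability either. We deduce that the soluble pro-$p$ groups in $\widehat{\clh_{\Fp}}\fF$, torsion-free or not, are exactly those of finite rank. Corob Cook states his theorem for a larger class, which allows dense directed unions. We show that it is false for that class, and that its version for modules fails even for a metabelian pro-$p$ group.
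\end{abstract}

\maketitle

\section*{Introduction}

A module is of type $\FP_\infty$ if it has a resolution by finitely generated projective modules, and a group is of type $\FP_\infty$ over a ring $R$ if its trivial module $R$ is. For a profinite group $G$ and a profinite ring $R$, the modules in question are profinite $R\db{G}$-modules.

Kropholler \cite{Krop} introduced a hierarchy of abstract groups, and proved that its torsion-free members of type $\FP_\infty$ have finite cohomological dimension. In particular they have $H^n(G,\mathbb{Z}[G]) \neq 0$ for some $n$. The finiteness condition is needed for this, as the free abelian group of countably infinite rank shows. So is the hierarchy, by the work of Brown and Geoghegan \cite{B-G} on Thompson's group.

Corob Cook \cite{CC} defines a profinite hierarchy from the class $\fF$ of finite groups and two operations: $\clh_R$, which uses finite length signed permutation resolutions, and $\cll'$, which uses dense directed unions of subgroups. The main result of that paper states that if $G \in \widehat{\cll'\clh_R}\fF$ is of type $\FP_\infty$ over $R$, then $H_R^n(G,R\db{G}) \neq 0$ for some $n$ \cite[Corollary 6.3]{CC}. There is a version for modules of type $\FP_\infty$ \cite[Theorem 6.4]{CC}. As an application, it is deduced that torsion-free soluble pro-$p$ groups of type $\FP_\infty$ have finite rank \cite[Theorem 8.9]{CC}.

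We show that the two operations behave in opposite ways. For the class $\widehat{\clh_R}\fF$ generated by $\clh_R$, the finiteness condition can be dropped, in contrast to the abstract case. If $k$ is a finite field, then every $G \in \widehat{\clh_k}\fF$ has
\[
\varinjlim_U H^n(U,k)^\ast \neq 0
\]
for some $n$, where $U$ runs over the open normal subgroups and the maps are dual to corestriction. The corresponding statement holds with any non-zero $k\db{G}$-module in place of the trivial one (Corollary \ref{mainF}). For $G$ of type $\FP_\infty$ this limit is the dual of $H^n(G,k\db{G})$, so we recover the conclusion of \cite{CC}. We obtain that same conclusion, $H_R^n(G,R\db{G}) \neq 0$ for some $n$, for every countably based $G \in \widehat{\clh_R}\fF$ and every $R \neq 0$ (Corollary \ref{mainR}).

The group theory can be freed of its hypotheses too. If the limit above is non-zero for $k=\Fp$, and $N$ is any soluble subnormal subgroup of $G$, then $N/O_{p'}(N)$ is $p$-adic analytic of dimension at most $n$ (Theorem \ref{soluble}). Here $G$ need not be torsion-free, pro-$p$ or finitely generated. This determines the soluble groups in $\widehat{\clh_{\Fp}}\fF$.

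On the other hand, $\cll'$ cannot be allowed, even under the hypothesis of type $\FP_\infty$. We construct a pro-$p$ group $\Gamma \in \widehat{\cll'\clh_{\Zp}}\fF$ of type $\FP_\infty$ with $H^n(\Gamma,\Zp\db{\Gamma})=0$ for all $n$ (Theorem \ref{counter}). We also construct a non-zero module $M$ of type $\FP_\infty$ over a metabelian pro-$p$ group $Q$ with $\Ext^n_{\Fp\db{Q}}(M,\Fp\db{Q})=0$ for all $n$ (Theorem \ref{metabelian}). These contradict \cite[Corollary 6.3, Theorem 6.4]{CC}. The error lies in \cite[Proposition 4.2]{CC}; see Example \ref{error}.

We do not settle Kropholler's question \cite[Open Question 6.12.1]{R-Z}, whether soluble pro-$p$ groups of type $\FP_\infty$ have finite rank. The argument for the torsion-free case in \cite{CC} depends on the false statements, and we neither prove nor disprove that case. By Corollary \ref{equiv} the question is equivalent to non-vanishing for these groups.

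Section \ref{prelim} introduces the functors which replace $\Ext$ in the absence of finiteness conditions. They are modelled on the limits in Tate's duality theory \cite[Chapter II, \S5]{NSW}. Section \ref{perm} shows that they reduce signed permutation modules to single orbits, which is done for modules of type $\FP_\infty$ in \cite[Section 5]{CC}. The main result follows in Section \ref{main}, by the descent through the hierarchy used in \cite{Krop} and \cite{CC}, and Section \ref{solgp} treats soluble groups.

The counterexamples occupy Sections \ref{dense} and \ref{metab}. The group $\Gamma$ is defined by relations conjugating a subgroup to a diagonal, as in the mitotic groups of \cite{BDH}. The idea of using such diagonals to raise finiteness properties by one degree is due, for abstract groups, to Bartholdi and Mikhailov \cite{B-M}. Their construction uses ascending HNN extensions, which are not available for pro-$p$ groups.

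\section{Profinite Modules and Hierarchies}
\label{prelim}

We refer to \cite{R-Z} for profinite groups and modules. Subgroups are closed, maps are continuous, and modules are profinite left modules unless we say otherwise. Throughout, $R$ is a non-zero commutative profinite ring and $k$ is a finite field of characteristic $p$.

We use the following standard facts. The functors $\ot = \ot_k$ and $\Ind_H^G$ are exact and commute with inverse limits. With diagonal actions, $(\Ind_H^G A) \ot W \cong \Ind_H^G(A \ot W)$. Profinite $k$-vector spaces are products of copies of $k$, and for $H \leq G$ the $k\db{H}$-module $k\db{G}$ is a product of copies of $k\db{H}$. We compute $\Ext$ from a projective resolution of the first variable, so it commutes with products in the second. By the bar resolution, $H_R^n(G,W) = \Ext^n_{R\db{G}}(R,W)$ is the cohomology of continuous cochains, so we may omit the subscript.

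We recall the classes of \cite[Sections 2 and 3]{CC}. A \emph{signed permutation module} is an $R\db{G}$-module which is the free $R$-module $R\db{X}$ on a profinite space $X$, and in which $X \cup -X$ is $G$-invariant. Its \emph{stabilisers} are those of the $G$-space $\overline{X} = (X \cup -X)/\pm 1$. Given a class $\fX$ of profinite groups, $G$ belongs to
\begin{itemize}
\item $\clh_R\fX$ if there is an exact sequence $0 \to P_d \to \cdots \to P_0 \to R \to 0$ in which the $P_i$ are signed permutation modules with stabilisers in $\fX$;
\item $\cll\fX$ if each finite subset of $G$ lies in an $\fX$-subgroup;
\item $\cll'\fX$ if some directed family of $\fX$-subgroups has dense union in $G$.
\end{itemize}
Put $(\clh_R)_0\fX = \fX$ and $(\clh_R)_{\alpha+1}\fX = \clh_R(\clh_R)_\alpha\fX$, and take unions at limit ordinals. The union of all these classes is $\widehat{\clh_R}\fX$. Iterating $\cll\clh_R$ or $\cll'\clh_R$ in the same way gives $\widehat{\cll\clh_R}\fX$ or $\widehat{\cll'\clh_R}\fX$.

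Now fix a profinite group $G$ and an arbitrary $k\db{G}$-module $M$. For a $k\db{G}$-module $W$ define
\[
D_M^n(W) = \varinjlim_{W_0} \Ext^n_{k\db{G}}(M,W/W_0)^\ast,
\]
where $W_0$ runs over the open submodules of $W$ and $\ast$ denotes the full linear dual of an abstract vector space. This is an additive contravariant functor of $W$, and it is zero for $n<0$. By Shapiro's lemma, $D_k^n(k\db{G})$ is the limit displayed in the introduction.

\begin{lem}
\label{D}
\begin{enumerate}[(i)]
\item An exact sequence $0 \to W' \to W \to W'' \to 0$ gives a long exact sequence
\[
\cdots \to D_M^{n+1}(W') \to D_M^n(W'') \to D_M^n(W) \to D_M^n(W') \to \cdots.
\]
\item For every inverse system, $D_M^n(\varprojlim W_i) = \varinjlim D_M^n(W_i)$. In particular $D_M^n$ sends products to direct sums.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The given sequence is the inverse limit of the short exact sequences of finite modules with middle terms $W/W_0$. Dualise their long exact $\Ext$-sequences and pass to the direct limit.

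(ii) An element of $D_M^n(W)$ is given by a map from $W$ to a finite module $F$, together with a functional on $\Ext^n(M,F)$. It is zero exactly when the map factors as $W \to F' \to F$, with $F'$ finite, in such a way that the functional vanishes on the image of $\Ext^n(M,F')$. So the claim follows from the identity $\Hom(\varprojlim W_i,F) = \varinjlim \Hom(W_i,F)$, valid for finite $F$.
\end{proof}

A tower of groups is \emph{essentially zero} if each of its terms receives the zero map from a later term. We use the same words for inverse systems.

\begin{lem}
\label{compare}
\begin{enumerate}[(i)]
\item If $M$ is of type $\FP_\infty$, then $D_M^n(W)$ is the continuous dual of the profinite space $\Ext^n_{k\db{G}}(M,W)$.
\item If $G$, $M$ and $W$ are countably based and $D_M^n(W) \neq 0$, then at least one of $\Ext^n_{k\db{G}}(M,W)$ and $\Ext^{n+1}_{k\db{G}}(M,W)$ is non-zero.
\end{enumerate}
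\end{lem}
\begin{proof}
(i) Take a resolution $P_\ast$ of $M$ by finitely generated projectives. Then $\Hom(P_\ast,W)$ is the inverse limit of the complexes of finite groups $\Hom(P_\ast,W/W_0)$, and such limits commute with cohomology.

(ii) Write $W$ as the limit of a tower of finite quotients $W_j$, and take a resolution $P_\ast$ of $M$ by countably based projectives. The complexes $\Hom(P_\ast,W_j)$ have countable terms and form a tower with surjective maps. Put $T_j^n = \Ext^n(M,W_j)$. By \cite[Theorem 3.5.8]{Weibel} there are exact sequences
\begin{equation}
\label{milnor}
0 \to {\varprojlim_j}^1\, T_j^{n-1} \to \Ext^n(M,W) \to \varprojlim_j T_j^n \to 0.
\end{equation}
If both groups in the statement vanish, then $\varprojlim T_j^n = {\varprojlim}^1 T_j^n = 0$. A tower of countable groups with vanishing ${\varprojlim}^1$ satisfies the Mittag-Leffler condition \cite{Gray}. Its stable images are then the images of the limit, so here they are zero. Thus $(T_j^n)_j$ is essentially zero, and $D_M^n(W)=0$.
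\end{proof}

\section{Signed Permutation Modules}
\label{perm}

We keep $G$ and $M$ as above. For a homomorphism $\varepsilon: K \to \{\pm 1\}$, write $k_\varepsilon$ for the corresponding one-dimensional $k\db{K}$-module.

\begin{prop}
\label{orbit}
Suppose $H \leq G$, $W$ is a $k\db{H}$-module, and $P = k\db{X}$ is a signed permutation module for $H$. If $D_M^n(\Ind_H^G(P \ot W)) \neq 0$, then
\[
D_M^n(\Ind_K^G(k_\varepsilon \ot W)) \neq 0
\]
for some stabiliser $K$ of $P$ and some $\varepsilon: K \to \{\pm 1\}$.
\end{prop}
\begin{proof}
Let $S$ be the profinite space of $H$-orbits on $\overline{X}$. For a closed subset $Y$ of $S$, let $P_Y$ be the closed span of the elements of $X$ lying over $Y$. This is an $H$-submodule of $P$. Put $N_Y = \Ind_H^G(P_Y \ot W)$. A partition of $S$ into clopen sets $Y_i$ gives $N_S = \bigoplus N_{Y_i}$. For $s \in S$ we have $N_{\{s\}} = \varprojlim N_Y$, the limit being over the clopen neighbourhoods $Y$ of $s$ and the inclusions between them.

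Take $0 \neq c \in D_M^n(N_S)$, and suppose that $c$ restricts to zero on every $N_{\{s\}}$. By Lemma \ref{D}(ii), each $s$ has a clopen neighbourhood $Y$ such that $c$ restricts to zero on $N_Y$. By compactness, this cover is refined by a finite clopen partition of $S$. Hence $c=0$, a contradiction.

So $D_M^n(N_{\{s\}}) \neq 0$ for some $s$. Choose $x \in X$ over $s$, let $K$ be the stabiliser of $\{\pm x\}$, and let $\varepsilon$ describe the action of $K$ on $kx$. Then $P_{\{s\}} \cong \Ind_K^H k_\varepsilon$ (see \cite[Lemma 2.5]{CC}), and therefore $N_{\{s\}} \cong \Ind_K^G(k_\varepsilon \ot W)$.
\end{proof}

The next lemma passes from finite subgroups to the trivial subgroup.

\begin{lem}
\label{finite}
Suppose $H \leq G$ is finite and $D_M^n(\Ind_H^G W) \neq 0$ for some $k[H]$-module $W$. Then $D_M^m(k\db{G}) \neq 0$ for some $m \leq n$.
\end{lem}
\begin{proof}
Let $m$ be least such that $D_M^m(\Ind_H^G W) \neq 0$ for some $W$, and fix such a $W$. As $H$ is finite, $w \mapsto \sum_h h \otimes h^{-1}w$ embeds $W$ in $\Ind_1^H W$; call the cokernel $W''$. We get an exact sequence
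\[
D_M^m(\Ind_1^G W) \to D_M^m(\Ind_H^G W) \to D_M^{m-1}(\Ind_H^G W'') = 0,
\]
so the first term is non-zero. Since $\Ind_1^G W$ is a product of copies of $k\db{G}$, Lemma \ref{D}(ii) finishes the proof.
\end{proof}

\section{The Main Result}
\label{main}

The following theorem corresponds to \cite[Theorems 6.2 and 6.4]{CC}. There is no finiteness condition on $G$ or on $M$.

\begin{thm}
\label{mainX}
Suppose $G \in \widehat{\clh_k}\fX$, and let $M$ be a non-zero $k\db{G}$-module. Then
\[
D_M^n(\Ind_H^G(k_\varepsilon \ot M)) \neq 0
\]
for some $\fX$-subgroup $H$ of $G$, some $\varepsilon: H \to \{\pm 1\}$ and some $n$.
\end{thm}
\begin{proof}
Say that a subgroup $H$ is \emph{detected} if the displayed group is non-zero for some $\varepsilon$ and $n$. Choose a proper open submodule $M_0$ of $M$, and a functional on $\Hom(M,M/M_0)$ which is non-zero on the projection. For each open $M_1 \leq M_0$, its pullback is non-zero on the projection $M \to M/M_1$. Hence $D_M^0(M) \neq 0$, and $G$ is detected.

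Let $\alpha$ be the least ordinal such that some detected subgroup $H$ lies in $(\clh_k)_\alpha\fX$. It is not a limit ordinal. Suppose $\alpha = \beta+1$. Choose $W = k_\varepsilon \ot M$ and $n$ with $D_M^n(\Ind_H^G W) \neq 0$, and a signed permutation resolution $P_\ast$ for $H$, of length $d$, with stabilisers in $(\clh_k)_\beta\fX$. The sequence
\[
0 \to \Ind_H^G(P_d \ot W) \to \cdots \to \Ind_H^G(P_0 \ot W) \to \Ind_H^G W \to 0
\]
is exact. Breaking it into short exact sequences and using Lemma \ref{D}(i), we find $r \leq d$ with $D_M^{n+r}(\Ind_H^G(P_r \ot W)) \neq 0$. By Proposition \ref{orbit}, some stabiliser of $P_r$ is detected. This contradicts the choice of $\alpha$, so $\alpha = 0$.
\end{proof}

\begin{cor}
\label{mainF}
Suppose $G \in \widehat{\clh_k}\fF$, and let $M$ be a non-zero $k\db{G}$-module. Then $D_M^n(k\db{G}) \neq 0$ for some $n$. If $G$ and $M$ are countably based, or if $M$ is of type $\FP_\infty$, then $\Ext^n_{k\db{G}}(M,k\db{G}) \neq 0$ for some $n$.
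\end{cor}
\begin{proof}
Combine Theorem \ref{mainX} with Lemmas \ref{finite} and \ref{compare}.
\end{proof}

\begin{rem}
If $G$ has a signed permutation resolution of length $d$ with finite stabilisers, the proof gives $D_M^n(k\db{G}) \neq 0$ for some $n \leq d$. This bound is attained by $G = \Zp^d$ and $M=k$.
\end{rem}

For the trivial module we can allow any ring of coefficients.

\begin{cor}
\label{mainR}
Suppose $G \in \widehat{\clh_R}\fF$ is countably based or of type $\FP_\infty$ over $R$. Then $H_R^n(G,R\db{G}) \neq 0$ for some $n$.
\end{cor}
\begin{proof}
Let $k$ be a finite quotient field of $R$, of characteristic $p$. Signed permutation resolutions and projective resolutions of $R$ are $R$-split, so they remain exact after applying $k \ot_R -$. Hence $G \in \widehat{\clh_k}\fF$, and in the second case $G$ is of type $\FP_\infty$ over $k$.

For a profinite abelian group $A$ put $h^n(A) = H^n(G,A \ot_{\hat{\mathbb{Z}}} \hat{\mathbb{Z}}\db{G})$. These functors commute with products, and take short exact sequences to long ones. By Corollary \ref{mainF} with $M=k$, there is a least $m$ with $h^m(\Fp) \neq 0$.

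Suppose $h^n(R)=0$ for all $n$, and let $B$ be the kernel of multiplication by $p$ on $R$. Then
\[
h^n(R/pR) \cong h^{n+1}(pR) \cong h^{n+2}(B) \quad \text{for all } n \in \mathbb{Z}.
\]
Both $B$ and $R/pR \neq 0$ are products of copies of $\Fp$. Taking $n=m$ shows that $B \neq 0$, so $h^m(B) \neq 0$. Taking $n=m-2$ now contradicts the choice of $m$.
\end{proof}

\section{Soluble Groups}
\label{solgp}

For the rest of the paper $k = \Fp$. Call $H^n(G,-)$ \emph{coeffaceable} if every finite $k\db{G}$-module $W$ admits an epimorphism $W' \to W$, with $W'$ finite, which induces zero on $H^n(G,-)$. The \emph{depth} $\dep G$ is the least $n$ for which this fails, or $\infty$ if there is none.

\begin{lem}
\label{depth}
The functor $H^n(G,-)$ is coeffaceable if and only if the inverse system of the groups $H^n(U,k)$, for $U$ open and normal in $G$, is essentially zero under corestriction. Hence $\dep G \leq n$ if $D_k^n(k\db{G}) \neq 0$, or if $G$ is countably based and $H^n(G,k\db{G}) \neq 0$.
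\end{lem}
\begin{proof}
Shapiro's lemma identifies corestriction from $V$ to $U$ with the map induced by $k[G/V] \to k[G/U]$. Every finite module is a quotient of a finite sum of copies of some $k[G/U]$. Conversely, given an epimorphism $W' \to k[G/U]$ with $W'$ finite, the projection $k[G/V] \to k[G/U]$ lifts to $W'$ for small enough $V$. This gives the first statement. The second follows from it and \eqref{milnor}.
\end{proof}

\begin{lem}
\label{normal}
If $N$ is normal in $G$, then $\dep N \leq \dep G$. If moreover $N$ has order prime to $p$, then $\dep G/N \leq \dep G$.
\end{lem}
\begin{proof}
Let $n < \dep N$, and let $W$ be a finite $k\db{G}$-module. Choose an epimorphism $W_1 \to W$ of finite $N$-modules which is zero on $H^j(N,-)$ for all $j \leq n$. An epimorphism $k\db{G}^r \to W$ lifts to an $N$-map $k\db{G}^r \to W_1$, because $k\db{G}$ is $N$-projective. The lift factors through a finite $G$-quotient $W'$. So $W' \to W$ is an epimorphism of $G$-modules which is zero on $H^j(N,-)$ for $j \leq n$. It therefore induces zero on the rows $j \leq n$ of the Lyndon-Hochschild-Serre spectral sequence, and a composite of $n+1$ such maps induces zero on $H^n(G,-)$. This proves the first claim.

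For the second, write $W = W^N \oplus W_1$ as a $G$-module. Then $H^\ast(G,W_1)=0$, while $G$ and $G/N$ have the same cohomology on $G/N$-modules. So $H^n(G,-)$ is coeffaceable whenever $H^n(G/N,-)$ is.
\end{proof}

The next lemma is the point at which torsion ceases to matter.

\begin{lem}
\label{abelian}
An abelian pro-$p$ group of finite depth is finitely generated.
\end{lem}
\begin{proof}
Suppose the group is not finitely generated. Fix $n$ and an open subgroup $U$. Then $U$ is not finitely generated either, so there are $\chi_0,\ldots,\chi_n \in H^1(U,k)$ and $a_0,\ldots,a_n \in U$ with $\chi_i(a_j) = \delta_{ij}$. The homomorphism $\Zp \times U \to U$, $(z,u) \mapsto a_j^z u$, sends $y \in H^\ast(U,k)$ to a class $1 \otimes y + e \otimes \partial_j y$, where $e$ is the standard generator of $H^1(\Zp,k)$. This defines graded derivations $\partial_j$ of degree $-1$ with $\partial_j\chi_i = \delta_{ij}$.

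We claim that a class $y$ of degree $m$ which is annihilated by $m+1$ of the $\chi_i$ is zero. This is trivial for $m=-1$. In general, let $\chi_j$ be one of these characters. Applying $\partial_j$ to the equations $\chi_i y = 0$ gives $y = \chi_j\partial_j y$, and $\chi_i\partial_j y = 0$ for the other $m$ characters. By induction $\partial_j y = 0$, so $y=0$.

Let $V = \bigcap_i \ker\chi_i$. By the projection formula, the image of corestriction $H^n(V,k) \to H^n(U,k)$ is annihilated by every $\chi_i$, so it is zero. Lemma \ref{depth} shows that the depth is infinite.
\end{proof}

A profinite group is $p$-adic analytic if and only if it has an open pro-$p$ subgroup of finite rank. This class is closed under subgroups and extensions, and it contains $\Aut(N)$ whenever it contains $N$ \cite[Theorem 5.7]{DDMS}. We write $O_{p'}(N)$ for the largest normal subgroup of $N$ of order prime to $p$.

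\begin{thm}
\label{soluble}
Let $G$ be a profinite group of finite depth, and $N$ a soluble subnormal subgroup of $G$. Then $N/O_{p'}(N)$ is $p$-adic analytic, of dimension at most $\dep G$.
\end{thm}
\begin{proof}
By Lemma \ref{normal} we may assume that $G=N$ and $O_{p'}(N)=1$. We show that $N$ is analytic by induction on its derived length. The closed derived subgroup $N'$ satisfies the same hypotheses, so it is analytic. Let $C$ be its centraliser in $N$. Then $N/C$ embeds in $\Aut(N')$, so it is analytic.

The group $C$ is nilpotent of class at most $2$, and it is pro-$p$ because $O_{p'}(N)=1$. Let $A$ be a maximal abelian subgroup of $C$. It contains the centre of $C$, so it is normal in $C$. By Lemmas \ref{normal} and \ref{abelian} it is finitely generated. As $A$ is its own centraliser in $C$, the quotient $C/A$ embeds in $\Aut(A)$. Thus $C$ is analytic, and so is $N$.

Let $d = \dim N$. Then $N$ has an open normal pro-$p$ subgroup $U$ which is a Poincar\'e duality group of dimension $d$ \cite[Theorem 5.1.9]{S-W}, so $H^i(U,k\db{U}) = 0$ for $i<d$. An inverse system of finite groups with limit zero is essentially zero. Hence $d \leq \dep U \leq \dep N$.
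\end{proof}

So, among soluble groups, the class in Corollary \ref{mainF} is as large as it can be.

\begin{cor}
\label{equiv}
For a soluble profinite group $G$ the following are equivalent:
\begin{enumerate}[(i)]
\item $G/O_{p'}(G)$ is $p$-adic analytic;
\item $G \in \widehat{\clh_k}\fF$;
\item $D_k^n(k\db{G}) \neq 0$ for some $n$.
\end{enumerate}
If $G$ is countably based, they are also equivalent to $H^n(G,k\db{G}) \neq 0$ for some $n$. If $G$ is pro-$p$, they say that $G$ has finite rank.
\end{cor}
\begin{proof}
If (i) holds, then $G$ has finite virtual cohomological dimension over $k$. Such groups lie in $\widehat{\clh_k}\fF$ by \cite[Proposition 3.2(ii), Corollary 3.7]{CC}, which do not depend on \cite[Proposition 4.2]{CC}. By Corollary \ref{mainF}, (ii) implies both non-vanishing statements. Each of these implies (i), by Lemma \ref{depth} and Theorem \ref{soluble}.
\end{proof}

\section{Dense Unions of Subgroups}
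\label{dense}

The treatment of $\cll'$ in \cite{CC} rests on \cite[Proposition 4.2]{CC}. This asserts that, for $M$ of type $\FP_\infty$ and a direct system $\{A^i\}$ with surjective maps, the map $\varinjlim \Ext^n(M,A^i) \to \Ext^n(M,\varinjlim A^i)$ is onto, the limits being taken among profinite modules. Its proof needs these limits to preserve exactness in the middle of a left exact sequence, but they are only right exact.

\begin{example}
\label{error}
Let $\Lambda = k\db{t}$ and $A^0 = \prod_{j \geq 0} \Lambda e_j$. Let $A^i$ be the quotient of $A^0$ by the submodule generated by $te_0-e_1,\ldots,te_0-e_i$. Each $A^i$ is a product of copies of $\Lambda$, so $\Hom_\Lambda(k,A^i)=0$. Since $e_j \to 0$, the closure of the union of the kernels is generated by $te_0,e_1,e_2,\ldots$. So $\varinjlim A^i = k$, and $\Hom_\Lambda(k,\varinjlim A^i) \neq 0$.
\end{example}

We now show that the main result of \cite{CC} fails as well. Below, $i$ and $j$ range over $\{0,1\}$, and $i' = 1-i$. Let $X$ be the set of four symbols $t_{ij}$. Let $F$ be the free pro-$p$ group on the set, converging to $1$, of symbols $x_w$, where $x \in X$ and $w$ is a finite word in $\{0,1\}$. We identify $x$ with $x_\varnothing$. Define endomorphisms $\psi_i$ of $F$ by $\psi_i(x_w) = x_{iw}$.

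Let $J$ be the smallest normal subgroup of $F$ which is mapped into itself by $\psi_0$ and $\psi_1$, and modulo which
\begin{equation}
\label{relations}
[\psi_0(a),\psi_1(b)] = 1, \qquad t_{ij}\,\psi_{i'}(a)\,t_{ij}^{-1} = \psi_{i'}(a)\cdot\psi_i\psi_j(a)
\end{equation}
for all $a,b \in F$ and all $i,j$. Put $\Gamma = F/J$, with projection $\pi$. The $\psi_i$ induce endomorphisms of $\Gamma$, and we write $\psi_w$ for the composite corresponding to a word $w$. Since the generators converge to $1$,
\begin{equation}
\label{contract}
\text{each open subgroup of $\Gamma$ contains $\psi_w(\Gamma)$ for all but finitely many $w$.}
\end{equation}

Let $V = \Gamma \times \Gamma$, with inclusions $\iota_0,\iota_1$ of the factors. Let $E$ be the pro-$p$ group generated by $V$ and $X$ subject to
\begin{equation}
\label{hnn}
t_{ij}\,\iota_{i'}(a)\,t_{ij}^{-1} = \iota_{i'}(a)\cdot\iota_i\psi_j(a) \qquad (a \in \Gamma).
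\end{equation}
By \eqref{relations} there is a homomorphism $\theta: E \to \Gamma$ which fixes $X$ and satisfies $\theta\iota_i = \psi_i$. The proof of (ii) below is an explicit form of the filtration argument of \cite{Chatz}.

\begin{lem}
\label{self}
\begin{enumerate}[(i)]
\item $\theta$ is an isomorphism.
\item The natural map $V \to E$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Define $\lambda: F \to E$ by $\lambda(x) = x$ and $\lambda(x_{iw}) = \iota_i\pi(x_w)$ for $x \in X$. Checking on generators, $\lambda\psi_i = \iota_i\pi$ and $\theta\lambda = \pi$. The first identity shows that $\lambda$ is onto, that $J \cap \ker\lambda$ is mapped into itself by each $\psi_i$, and that \eqref{relations} holds modulo $J \cap \ker\lambda$. Hence $J \leq \ker\lambda$. So $\lambda$ induces a surjection $\Gamma \to E$ with left inverse $\theta$.

(ii) Let $U$ be open and normal in $\Gamma$. By \eqref{contract}, the subgroup $\bigcap_w \psi_w^{-1}(U)$ of $U$ is open. Let $P$ be the quotient of $\Gamma$ by it; the $\psi_j$ induce endomorphisms of $P$. Let $P_r$ be the normal closure of the subgroups $\psi_w(P)$ with $w$ of length $r$. Then $P = P_0 \geq P_1 \geq \cdots$ reaches $1$, and $\psi_j(P_r) \leq P_{r+1}$. Put $L_r = P_r \times P_r$.

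Let $\Sigma$ be the group of permutations $f$ of $L_0$ such that
\[
f(yz) \in f(y)zL_{r+1} \quad \text{for all } r \geq 0,\ y \in L_0,\ z \in L_r.
\]
It permutes the cosets of each $L_r$. If $f \in \Sigma$ fixes a coset $yL_r$, then it acts on $yL_r/L_{r+1} \cong L_r/L_{r+1}$ as left multiplication by $y^{-1}f(y)$. By induction on $r$, some $p$-power of any $f \in \Sigma$ fixes all the cosets of $L_r$. So $\Sigma$ is a finite $p$-group.

Let $V$ act on $L_0$ by left multiplication, and let $t_{ij}$ act on $(y_0,y_1)$ by replacing $y_i$ with $\psi_j(y_{i'})y_i$. These permutations lie in $\Sigma$ and satisfy \eqref{hnn}, so they define a homomorphism $E \to \Sigma$. The kernel of $V \to \Sigma$ lies in $U \times U$, and $U$ was arbitrary.
\end{proof}

We identify $E$ with $\Gamma$, so that $V$ is a subgroup of $\Gamma$ and $\iota_i = \psi_i$. Factoring out $V$ maps $\Gamma$ onto the free pro-$p$ group on $X$. Put $A_{ij} = \psi_{i'}(\Gamma) \cong \Gamma$. We need part of the usual Mayer-Vietoris sequence.

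\begin{lem}
\label{mv}
For every $k\db{\Gamma}$-module $W$ there is an exact sequence
\[
\bigoplus_{i,j} H^{n-1}(A_{ij},W) \to H^n(\Gamma,W) \xrightarrow{\mathrm{res}} H^n(V,W).
\]
\end{lem}
\begin{proof}
Let $B = \bigoplus k\db{\Gamma/A_{ij}}$, with the obvious generators $b_{ij}$. Since $A_{ij} \leq V \cap t_{ij}^{-1}Vt_{ij}$, there is a module map $\partial: B \to k\db{\Gamma/V}$ with $\partial b_{ij} = t_{ij}^{-1}V - V$. The assignments $v \mapsto (0,v)$ and $t_{ij}^{-1} \mapsto (b_{ij},t_{ij}^{-1})$ respect \eqref{hnn}, so they define a homomorphism $\Gamma \to B \rtimes \Gamma$. Its first component is a derivation vanishing on $V$, and induces a linear map $c: k\db{\Gamma/V} \to B$.

We have $c\partial(gb_{ij}) = gb_{ij}$. Also $\partial c(gV) = gV - V$, since both sides are derivations in $g$ which agree on generators. So $0 \to B \to k\db{\Gamma/V} \to k \to 0$ is exact. Now apply $\Ext(-,W)$ and Shapiro's lemma.
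\end{proof}

\begin{prop}
\label{fp}
$\Gamma$ is of type $\FP_\infty$ over $\Zp$ and over $k$.
\end{prop}
\begin{proof}
By the theory of minimal resolutions, it suffices to show that each $H^n = H^n(\Gamma,k)$ is finite. Let $n \geq 1$, and suppose this is known in lower degrees. Write $e_i$ for the endomorphism of $H^n$ induced by $\psi_i$.

By Lemma \ref{mv}, restriction $H^n \to H^n(V,k)$ has finite kernel. By the K\"unneth formula, $H^n(V,k)$ is the sum of $H^n \oplus H^n$ and the finite group $\bigoplus_{0<r<n} H^r \otimes H^{n-r}$. So $\ker e_0 \cap \ker e_1$ is finite. Applying this twice, $\bigcap_{i,j} \ker(e_je_i)$ is finite.

The endomorphism $a \mapsto \psi_{i'}(a)\cdot\psi_i\psi_j(a)$ factors through the diagonal map $\Gamma \to \Gamma \times \Gamma$. By the K\"unneth formula again, it induces $e_{i'} + e_je_i + d$ on $H^n$, where $d$ takes values in the finite group $\sum_{0<r<n} H^r \cup H^{n-r}$. But this endomorphism is conjugate to $\psi_{i'}$, so it induces $e_{i'}$. Hence each $e_je_i$ has finite image, and $H^n$ is finite.
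\end{proof}

\begin{thm}
\label{counter}
Let $R$ be $\Zp$ or $k$. The pro-$p$ group $\Gamma$ is of type $\FP_\infty$ over $R$ and lies in $\clh_R\cll'\clh_R\fF \subseteq \widehat{\cll'\clh_R}\fF$, but $H_R^n(\Gamma,R\db{\Gamma}) = 0$ for all $n$.
\end{thm}
\begin{proof}
Put $C^n = H^n(\Gamma,k\db{\Gamma})$. Since $\Gamma$ is an infinite pro-$p$ group, $C^0=0$. Let $n \geq 1$, and suppose $C^r = 0$ for $r<n$. The tensor square of a finitely generated free resolution gives $H^n(V,k\db{V}) = \bigoplus_r C^r \ot C^{n-r} = 0$. Over any subgroup $H$, the module $k\db{\Gamma}$ is a product of copies of $k\db{H}$. So both outer terms in Lemma \ref{mv} vanish for $W = k\db{\Gamma}$, and $C^n=0$. It follows that multiplication by $p$ is onto on the pro-$p$ group $H^n(\Gamma,\Zp\db{\Gamma})$, so this group is zero too.

It remains to place $\Gamma$ in the hierarchy. Map the free pro-$p$ group on $X$ onto $\Zp$, with kernel $F_0$, and let $N$ be the preimage of $F_0$ in $\Gamma$. Then $F_0$ is free pro-$p$ of infinite rank. So each coset of an open subgroup of $N$ has infinite image in the Frattini quotient $F_0/\Phi(F_0)$. There are countably many such cosets. We can therefore choose a sequence $y_1,y_2,\ldots$ in $N$ which meets all of them, and whose images in $F_0/\Phi(F_0)$ are linearly independent.

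Let $N_r$ be the subgroup generated by $y_1,\ldots,y_r$. Its image in $F_0$ is a free pro-$p$ group of rank exactly $r$. Finitely generated profinite groups are Hopfian, so $N_r$ is itself free of rank $r$. It has a free resolution of length one, and hence lies in $\clh_R\fF$. The union of the $N_r$ is dense in $N$, so $N \in \cll'\clh_R\fF$. Finally, $\Gamma/N \cong \Zp$ gives an exact sequence $0 \to R\db{\Gamma/N} \to R\db{\Gamma/N} \to R \to 0$, so $\Gamma \in \clh_R\cll'\clh_R\fF$.
\end{proof}

\section{Metabelian Groups}
\label{metab}

One might hope to save \cite[Theorem 6.4]{CC} by using $\cll$ in place of $\cll'$, or by restricting to soluble groups. We rule this out by finding the group algebra of $\Gamma$ inside that of a metabelian group. We write $\epsilon$ for augmentation maps.

\begin{lem}
\label{embed}
For every finite $p$-group $P$ there are a finite $p$-group $T$, which is an extension of an abelian group by an elementary abelian one, and an injective algebra homomorphism $\rho: k[P] \to k[T]$ with $\epsilon\rho = \epsilon$. Moreover $\epsilon: k[T] \to k$ factors through $\epsilon: k[P] \to k$ as a map of left $k[P]$-modules, and also as a map of right $k[P]$-modules.
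\end{lem}
\begin{proof}
Let $|P| = n = p^r$. Consider $\Delta = (\Zp \wr C_p)^r = \Zp^{pr} \rtimes S$, where $S = C_p^r$. The group $S$ acts faithfully on the domain $\mathcal{O} = k\db{\Zp^{pr}}$, and so on its field of fractions $L$. The algebra $k\db{\Delta}$ is the skew group ring of $S$ over $\mathcal{O}$. It lies in the skew group ring of $S$ over $L$, which by Galois theory is the matrix ring $M_n(L^S)$. Let $E_{ab}$ be matrix units for this ring.

By taking norms, every element of $L$ can be written with denominator in $\mathcal{O}^S$. So there is a non-zero $z \in \mathcal{O}^S$ such that all the $zE_{ab}$ lie in the augmentation ideal of $k\db{\Delta}$. Let $\mathcal{U} \subseteq M_n(k)$ be spanned by the identity and the matrix units $e_{ab}$ with $a<b$. As $z$ is central, $e_{ab} \mapsto z^{b-a}E_{ab}$ defines an injective algebra homomorphism $\mathcal{U} \to k\db{\Delta}$. The regular representation embeds $k[P]$ in $\mathcal{U}$. Since $k[P]$ is finite, the composite stays injective in $k[T]$ for some finite quotient $T$ of $\Delta$. This gives $\rho$.

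Let $\nu = \sum_{g \in P} \rho(g)$, which is non-zero. If $\nu a = 0$, then $a$ is not a unit of the local ring $k[T]$, so $\epsilon(a)=0$. Hence there is a linear functional $f$ on $k[T]$ with $f(\nu a) = \epsilon(a)$ for all $a$. Now $a \mapsto \sum_{g \in P} f(\rho(g)^{-1}a)\,g$ is a map of left modules $k[T] \to k[P]$ which commutes with the augmentations. The argument on the right is symmetric.
\end{proof}

\begin{prop}
\label{flat}
Let $G$ be a finitely generated pro-$p$ group. There are a countably based metabelian pro-$p$ group $Q$, lying in both $\cll'\fF$ and $\cll\clh_k\fF$, and a homomorphism of augmented algebras $k\db{G} \to k\db{Q}$ which makes $k\db{Q}$ a product of copies of $k\db{G}$, both as a left module and as a right module.
\end{prop}
\begin{proof}
Put $U_0 = G$, $U_{i+1} = \Phi(U_i)$ and $P_i = G/U_i$. Take $\rho_i: k[P_i] \to k[T_i]$ as in Lemma \ref{embed}, and let $Q = \prod_{i \geq 1} T_i$. The finite subproducts show that $Q \in \cll'\fF$. As $Q$ is an extension of an abelian group by an elementary abelian one, its finitely generated subgroups are virtually abelian. They therefore have finite virtual cohomological dimension, and lie in $\clh_k\fF$ by \cite[Section 3]{CC}. So $Q \in \cll\clh_k\fF$.

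We have $k\db{Q} = \varprojlim W_i$, where $W_i = k[T_1] \otimes \cdots \otimes k[T_i]$ and the maps apply $\epsilon$ to the last factor. The homomorphisms $g \mapsto \rho_1(g) \otimes \cdots \otimes \rho_i(g)$ from $G$ to the units of the $W_i$ are compatible, and they define $k\db{G} \to k\db{Q}$.

Consider the left module structures. By Lemma \ref{embed}, $W_{i+1} \to W_i$ factors through $W_i \otimes k[P_{i+1}] \to W_i$. By Shapiro's lemma, the map it induces on $H_1(G,-)$ then factors through the corestrictions
\[
H_1(U_{i+1},W_i) \to H_1(U_i,W_i) \to H_1(G,W_i).
\]
The first of these is zero, because $U_i$ acts trivially on $W_i$ and $U_{i+1} = \Phi(U_i)$. Hence $H_1(G,k\db{Q}) = 0$. Choose a map onto $k\db{Q}$ from a product of copies of the local ring $k\db{G}$ which is an isomorphism on $H_0(G,-)$. Its kernel has vanishing $H_0(G,-)$, so it is zero by Nakayama's lemma. The same argument applies on the right.
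\end{proof}

\begin{thm}
\label{metabelian}
There are a countably based metabelian pro-$p$ group $Q \in \cll\clh_k\fF$ and a non-zero $k\db{Q}$-module $M$ of type $\FP_\infty$ such that
\[
\Ext^n_{k\db{Q}}(M,\Ind_H^Q W) = 0
\]
for every $n$, every finite $H \leq Q$ and every $k[H]$-module $W$. In particular $\Ext^n_{k\db{Q}}(M,k\db{Q}) = 0$ for all $n$.
\end{thm}
\begin{proof}
Apply Proposition \ref{flat} to $\Gamma$, which is finitely generated by Proposition \ref{fp}. Put $M = k\db{Q} \ot_{k\db{\Gamma}} k$. This maps onto $k$, so it is non-zero. The right module structure shows that $k\db{Q} \ot_{k\db{\Gamma}} -$ is exact. It therefore takes a finitely generated free resolution of $k$ to one of $M$. So $M$ is of type $\FP_\infty$, and
\[
\Ext^n_{k\db{Q}}(M,k\db{Q}) \cong H^n(\Gamma,k\db{Q}).
\]
The right side is a product of copies of $H^n(\Gamma,k\db{\Gamma})$, so it is zero by Theorem \ref{counter}. The general statement follows by Lemmas \ref{compare}(i) and \ref{finite}.
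\end{proof}

Taking $W = k_\varepsilon \ot M$ contradicts \cite[Theorem 6.4]{CC} for $\fX = \fF$ and $R=k$. Our examples leave one case open. By Corollary \ref{equiv}, a positive answer to it would also answer Kropholler's question; by Theorem \ref{metabelian}, a proof would have to use something special about the trivial module.

\begin{question}
Does every pro-$p$ group of type $\FP_\infty$ in $\widehat{\cll\clh_{\Fp}}\fF$ have finite depth?
\end{question}

\end{document}
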